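\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\FSk{FSkew}
\newcommand\K{\mathbb K}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\sg{\sigma}
\newcommand\ep{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\tE{\tilde{\mathcal E}}
\newcommand\cG{\mathcal G}
\newcommand\Kan{\mathfrak K}
\newcommand\gl{\mathfrak{gl}}
\newcommand\op{\mathrm{op}}
\newcommand\Esix{\mathrm E_6}

\begin{document}
\title{Reflections of Kantor pairs of exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison, Faulkner and Smirnov constructed two families of Kantor pairs by reflection. One comes from Jordan pairs of skew transformations, and the other consists of forms of a split Kantor pair of type $\Esix$. We give one short proof of their theorems on the two families, under the original hypotheses. The multiplication table in type $\Esix$ is read off from the complex simple Lie algebra, so the Jacobi identity needs no verification. Central simplicity and the Jordan obstruction are both obtained from Cramer's rule.
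\end{abstract}
\maketitle

Let $\K$ be a commutative ring in which $6$ is invertible. If $L=L_{-2}\oplus\dots\oplus L_2$ is a $5$-graded Lie algebra over $\K$, then $P=(L_{-1},L_1)$ with the products $[[x,y],z]$ is a \emph{Kantor pair}. Such pairs were axiomatized by Allison and Faulkner \cite{AF1}, following Kantor's work on triple systems \cite{K}. Each has a \emph{Jordan obstruction} $J(P)$, which vanishes exactly when $P$ is a Jordan pair.

Allison, Faulkner and Smirnov \cite{AFS} attach eight \emph{Weyl images} to a Kantor pair $P$ with a short Peirce grading, among them the \emph{reflection} $\breve P$. Their main results are two theorems on reflections \cite[Theorems 6.3.4 and 7.9.3]{AFS}. The first concerns the pair $\FSk(g)$ of skew transformations of a nondegenerate bilinear form $g$. The second concerns the pair $\Lambda_3$ of third exterior powers of projective modules of rank $6$. Both compute $J(\breve P)$ and show that $\breve P$ is central simple over a field, and the second shows that $\breve P$ is a form of a split Kantor pair of type $\Esix$.

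The two families are treated separately in \cite{AFS}. For the second, an algebra $\cE$ is defined by a multiplication table, and the Jacobi identity is checked in twelve cases using identities from \cite{F2}. The complex algebra is then proved simple, its roots are found, and a Chevalley basis is verified. For both families, central simplicity is transferred from Lie algebras by general theorems on ideals and centroids.

In this paper we prove the two theorems together (Theorem \ref{thm:main}). Both pairs are $k$-th exterior powers, with $k=2$ or $3$, and their products are given by the same formula \eqref{eq:product}. The proof then rests on three observations. First, the complex Lie algebra of type $\Esix$ and its Chevalley basis already occur in the definition of a split pair, so we may start from them. Schur's lemma and the invariant form then force the table of $\cE$, including its signs. Second, Cramer's rule shows that $\{x,y,x\}$ is a multiple of $x$ when $x$ is decomposable, and this gives central simplicity directly. Third, the same rule shows that $J(\breve P)$ consists of operators induced by rank one maps. Besides linear and commutative algebra, we need only the textbook theory of complex semisimple Lie algebras. No result of \cite{AFS} is assumed.

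The constructions and the main statements are those of \cite{AFS}. So are the observation that all Weyl images share one triple system, the bases used in Section \ref{sec:E6}, and the reduction to free modules (see also \cite{F2}). The exterior power model of the complex algebra goes back to Cartan \cite{C}; we derive it again because we need its integral structure. Recovering a bracket from an invariant form is Faulkner's construction \cite{F1}. Aranda-Orna and C\'ordova-Mart\'inez \cite{AC} use that construction to define alternating powers of pairs over a field, and they recognize the pair of skew matrices as a shifted alternating square. Our formula \eqref{eq:product} is of this kind. In the simplicity proof, decomposable elements play the role of the extremal elements of \cite{CSUW}. Over algebraically closed fields of characteristic $0$, finite dimensional Weyl images are computed from Dynkin diagrams in \cite{AF2}.

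Section \ref{sec:KP} fixes terminology and shows that Weyl images preserve central simplicity and type. Section \ref{sec:ext} contains the exterior algebra that we need, and Section \ref{sec:E6} treats $\cE$ and $\Lambda_3$. The main theorem is proved in Section \ref{sec:reflect}.

\smallskip\noindent\textbf{Assumptions and notation.}
\emph{Modules are over a unital commutative ring $\K$, which contains $\frac16$ unless we say otherwise.} The letter $\sg$ stands for $+$ or $-$. For a bilinear form $g:V^-\times V^+\to\K$ we allow the arguments in either order. We call $g$ \emph{nondegenerate} (resp.\ \emph{non-singular}) if both maps $V^\sg\to (V^{-\sg})^*$ are injective (resp.\ bijective).

We write $M_\F=\F\otimes M$, and f.g.p.\ means finitely generated projective. If $M$ is f.g.p.\ of rank $n$, then $M_\F$ is free of rank $n$ for some faithfully flat $\K$-algebra $\F$, namely a finite product of rings $\K[1/f]$ \cite[II.5]{B}. For such $\F$, every module $N$ embeds in $N_\F$, and a linear map is surjective if its extension to $\F$ is.

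\section{Kantor pairs and their Weyl images}\label{sec:KP}

\subsection{Kantor pairs}\label{sub:KP}
A $5$-graded Lie algebra $L$ \emph{envelops} the pair $P=(P^-,P^+):=(L_{-1},L_1)$, with products $\{x,y,z\}=[[x,y],z]$ for $x,z\in P^\sg$, $y\in P^{-\sg}$. The pairs that arise in this way are the \emph{Kantor pairs}. By \cite[\S3--4]{AF1}, this agrees with the usual definition by identities. Interchanging $P^-$ and $P^+$ gives the \emph{opposite} pair $P^\op$.

The module $T=T(P):=P^-\oplus P^+$ is a $\Z$-graded triple system under $[[x,y],z]$. Its product is determined by $P$, since for $x,x',z\in P^\sg$ and $y\in P^{-\sg}$
\begin{equation}\label{eq:T}
\begin{gathered}
{}[[x,y],z]=-[[y,x],z]=\{x,y,z\},\qquad [[x,x'],z]=0,\\
[[x,z],y]=\{x,y,z\}-\{z,y,x\}.
\end{gathered}
\end{equation}
The subalgebra of $L$ generated by $T$ is $[T,T]\oplus T$. Replacing each element of $[T,T]$ by the operator that it induces on $T$, we get a quotient $\Kan(P)\subseteq\End(T)\oplus T$, the \emph{Kantor Lie algebra} of $P$. It depends only on the triple system $T$, it inherits any grading of $T$, and it envelops $P$. If $T$ generates $L$ and the centre $Z(L)$ is zero, then $L\simeq\Kan(P)$ as graded algebras.

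The \emph{Jordan obstruction} of $P$ is the pair $J(P)=([P^-,P^-],[P^+,P^+])$ in $\Kan(P)$, with products $[[x,y],z]$. By \eqref{eq:T}, it is zero exactly when $\{x,y,z\}=\{z,y,x\}$, that is, when $P$ is \emph{Jordan}. Over a field, $P$ has \emph{balanced dimension} $d$ if $\dim P^-=\dim P^+=d$, and \emph{balanced $2$-dimension} $d$ if $J(P)$ has balanced dimension $d$.

Let $\cG$ be the complex simple Lie algebra of type $\Esix$, and let $\cG(\Z)$ be the $\Z$-span of a Chevalley basis. Then $\cG(\K):=\cG(\Z)_\K$ is the \emph{Chevalley algebra}, and its quotient by its centre is the \emph{split Lie algebra} of type $\Esix$. We call $P$ \emph{split of type $\Esix$} if $\Kan(P)$ is isomorphic to the latter. A \emph{form} of any of these objects is one that becomes such an object over some faithfully flat $\K$-algebra.

\subsection{Weyl images}\label{sub:Weyl}
A \emph{short Peirce grading} (\emph{SP-grading}) of $P$ consists of decompositions $P^\sg=P_0^\sg\oplus P_1^\sg$ with $\{P_i^\sg,P_j^{-\sg},P_l^\sg\}\subseteq P^\sg_{i-j+l}$, where $P_m^\sg=0$ for $m\ne0,1$. Give $P_0^\sg$ degree $(\sg1,0)$ and $P_1^\sg$ degree $(0,\sg1)$. By \eqref{eq:T} this is a $\Z^2$-grading of $T(P)$, and hence of $\Kan(P)$.

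Let $\theta$ be a signed permutation of the two coordinates, that is, an element of the Weyl group of type $\mathrm{BC}_2$. Apply $\theta$ to the degrees. The sum of the new coordinates is again a $5$-grading of $\Kan(P)$, and the pair that it envelops is SP-graded by the new components of degrees $(\sg1,0)$ and $(0,\sg1)$. This pair is the \emph{Weyl image} ${}^\theta P$ \cite[Definition 5.1.1]{AFS}. Changing the sign of the first coordinate gives the \emph{reflection} $\breve P$, with
\[
\breve P_0^\sg=P_0^{-\sg},\qquad \breve P_1^\sg=P_1^\sg .
\]
By construction $T({}^\theta P)=T(P)$ and $\Kan({}^\theta P)=\Kan(P)$, apart from the gradings, and $({}^\theta P)_\F={}^\theta(P_\F)$.

\subsection{Simplicity and centrality}
An \emph{ideal} of an algebra, triple system or pair is a submodule (or pair of submodules) that contains every product with an argument in it. The structure is \emph{simple} if its product is nonzero and it has no proper nonzero ideal. Its \emph{centroid} consists of the endomorphisms (or pairs of endomorphisms) that commute with the product in each argument. It is \emph{central} if the centroid is $\K$.

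The next lemma is standard, and holds over any $\K$. For its application to pairs, compare \cite[Proposition 2.7]{GLN} and \cite[\S3.4]{AFS}.

\begin{lemma}\label{lem:graded}
Let $N$ be an algebra or triple system with nonzero product and with a $\Z$-grading of finite support. If $N$ has no proper nonzero graded ideal, then $N$ is simple and every element of its centroid has degree $0$.
\end{lemma}

\begin{proof}
The top components of the elements of a nonzero ideal $Q$ span a nonzero graded ideal, so they span $N$. Induction upwards on the degree gives $Q=N$. The homogeneous components of an element of the centroid lie in the centroid. A component of nonzero degree is nilpotent, so its kernel is a nonzero ideal, and it vanishes.
\end{proof}

\begin{proposition}\label{prop:Weyl}
If an SP-graded Kantor pair $P$ is simple, central simple, split of type $\Esix$, or a form of such a split pair, then so is each of its Weyl images.
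\end{proposition}

\begin{proof}
By \eqref{eq:T}, the ideals of $P$ are the graded ideals of $T(P)$, and the centroid of $P$ is the degree $0$ part of the centroid of $T(P)$. So by Lemma \ref{lem:graded}, $P$ is (central) simple if and only if $T(P)$ is. The other two properties depend only on the ungraded algebras $\Kan(P_\F)$.
\end{proof}

\section{Exterior powers}\label{sec:ext}

\emph{From now on, $g:V^-\times V^+\to\K$ is a nondegenerate bilinear form.}

\subsection{The operators $E(x,y)$}
\emph{In this subsection $\K$ is arbitrary.} We write the product in $\Lambda(V^\sg)=\bigoplus_k\Lambda_k(V^\sg)$ as juxtaposition. For $w\in V^{-\sg}$, let $x\mapsto w\cdot x$ be the antiderivation of $\Lambda(V^\sg)$ that extends $g(w,\ )$. The rule $(yy')\cdot x=y\cdot(y'\cdot x)$ extends this to an action of $\Lambda(V^{-\sg})$. In equal degrees we obtain the pairing
\[
(w_k\cdots w_1)\cdot(v_1\cdots v_k)=\det\big(g(v_i,w_j)\big),
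\]
which satisfies $x\cdot y=y\cdot x$.

For $A\in\End(V^\sg)$, let $x\mapsto A\circ x$ be the derivation of $\Lambda(V^\sg)$ that extends $A$. If $A$ has an adjoint $A^*\in\End(V^{-\sg})$, then
\begin{equation}\label{eq:nat}
A\circ(y\cdot x)=y\cdot(A\circ x)-(A^*\circ y)\cdot x
\end{equation}
for $x\in\Lambda(V^\sg)$, $y\in\Lambda(V^{-\sg})$. Indeed, for $y\in V^{-\sg}$ the commutator of $A\circ$ and $y\,\cdot$ is an antiderivation that agrees with $-(A^*y)\,\cdot$ on $V^\sg$, and the general case follows by induction on the degree of $y$. In equal degrees, \eqref{eq:nat} says that $(A\circ x)\cdot y=x\cdot(A^*\circ y)$.

For $v\in V^\sg$ and $w\in V^{-\sg}$, let $v\otimes w$ be the endomorphism $u\mapsto g(u,w)v$ of $V^\sg$. Its adjoint is $w\otimes v$, and $(v\otimes w)\circ x=v(w\cdot x)$. For $x\in\Lambda_k(V^\sg)$ and $y\in\Lambda_k(V^{-\sg})$, with $k\ge1$, define $E(x,y)\in\End(V^\sg)$ by
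\[
E(x,y)v=(v\cdot y)\cdot x .
\]

\begin{lemma}\label{lem:E}
Let $x,y$ be as above.
\begin{itemize}
\item[(i)] $E(x,y)^*=E(y,x)$.
\item[(ii)] If $V^\sg$ is f.g.p.\ and $g$ is non-singular, then $\tr(E(x,y)A)=(A\circ x)\cdot y$ for all $A\in\End(V^\sg)$.
\item[(iii)] \emph{(Cramer's rule)} If $x=v_1\cdots v_k$, then
\[
E(x,y)v=\sum_{i=1}^k\big((v_1\cdots v_{i-1}\,v\,v_{i+1}\cdots v_k)\cdot y\big)\,v_i .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $v\in V^\sg$ and $w\in V^{-\sg}$ we have
\[
g(E(x,y)v,w)=(w(v\cdot y))\cdot x=((w\otimes v)\circ y)\cdot x=((v\otimes w)\circ x)\cdot y .
\]
The symmetry of the last two expressions gives (i). The formula is also (ii) for $A=v\otimes w$, and these maps span $\End(V^\sg)$ under the hypotheses of (ii). For (iii), expand $(v\otimes w)\circ x$ by the product rule and use nondegeneracy of $g$.
\end{proof}

\subsection{The Jordan pair $\FSk(g)$}
The pair $(\Hom(V^+,V^-),\Hom(V^-,V^+))$, with products $ABC+CBA$, is a Jordan pair. It is enveloped by the $3$-graded Lie algebra $\End(V^-\oplus V^+)$. Define $\zeta:\Lambda_2(V^\sg)\to\Hom(V^{-\sg},V^\sg)$ by $\zeta(x)w=-w\cdot x$, so that $\zeta(vv')w=g(w,v')v-g(w,v)v'$. Let $\FSk(g)^\sg$ be the image of $\zeta$.

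\begin{lemma}\label{lem:skew}
We have $\zeta(x)=0$ if and only if $x\cdot\Lambda_2(V^{-\sg})=0$. Moreover $\{\zeta(x),\zeta(y),\zeta(z)\}=\zeta(E(x,y)\circ z)$, so $\FSk(g)$ is a Jordan pair.
\end{lemma}

\begin{proof}
The first statement follows from $g(w',\zeta(x)w)=-(w'w)\cdot x$. Next, $\zeta(x)\zeta(y)=E(x,y)=:A$ by definition, so $\zeta(y)\zeta(x)=A^*$. By \eqref{eq:nat}, $\zeta(A\circ z)=A\zeta(z)+\zeta(z)A^*$, as required.
\end{proof}

\section{The Lie algebra $\cE$ and the Kantor pair $\Lambda_3$}\label{sec:E6}

\emph{In this section, $g$ is non-singular and each $V^\sg$ is f.g.p.\ of rank $6$. The ring $\K$ is arbitrary until Subsection \ref{sub:L3}.}

\subsection{The multiplication table}
Let $\tE=\tE_{-2}\oplus\dots\oplus\tE_2$, where
\[
\tE_0=\End(V^+)\oplus\K h,\qquad \tE_{\sg1}=\Lambda_3(V^\sg),\qquad \tE_{\sg2}=\Lambda_6(V^\sg),
\]
and $\K h$ is free on $h$. We define a graded anticommutative product on $\tE$. An element $A\in\End(V^+)$ acts by the commutator on $\End(V^+)$, by $A\circ$ in positive degrees, and by $-A^*\circ$ in negative degrees. The element $h$ acts on $\tE_i$ as multiplication by $i$. With $I$ the identity map of $V^+$, the remaining products are
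\begin{equation}\label{eq:table}
\begin{aligned}
{}[x,z]&=xz && (x,z\in\tE_{\sg1}),\\
[z,q]&=z\cdot q && (z\in\tE_{\sg1},\ q\in\tE_{-\sg2}),\\
[x,y]&=E(x,y)-(x\cdot y)h && (x\in\tE_1,\ y\in\tE_{-1}),\\
[p,q]&=(p\cdot q)(I-2h) && (p\in\tE_2,\ q\in\tE_{-2}).
\end{aligned}
\end{equation}
Define $\lambda:\tE\to\K$ by $\lambda(A+ah)=\tr A+3a$ and $\lambda(\tE_i)=0$ for $i\neq0$. Since $\tr E(x,y)=3\,x\cdot y$ by Lemma \ref{lem:E}(ii), and $\tr I=6$, the map $\lambda$ vanishes on all products. So $\cE:=\ker\lambda$ is a graded ideal. These are the algebras of \cite[\S7.6--7.7]{AFS}.

Suppose the modules $V^\sg$ are free, and choose dual bases $v_1^\sg,\dots,v_6^\sg$. For $S\subseteq[6]:=\{1,\dots,6\}$, let $v_S^+$ be the product of the $v_i^+$, $i\in S$, in increasing order, and let $v_S^-$ be the product of the $v_i^-$ in decreasing order. These form dual bases of the exterior powers. The $v_S^\sg$ with $|S|=3,6$, the matrix units $E_{ij}$ and $h$ form a basis of $\tE$, whose structure constants are integers independent of $\K$. Write $\tE(\Z)$ and $\cE(\Z)$ for the algebras obtained when $\K=\Z$. As $\lambda:\tE(\Z)\to\Z$ is surjective, we have
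\begin{equation}\label{eq:free}
\tE=\tE(\Z)_\K\quad\text{and}\quad\cE=\cE(\Z)_\K .
\end{equation}

\subsection{Comparison with the Chevalley algebra}
Give $\mathbb R^6$, with basis $\ep_1,\dots,\ep_6$, the inner product $(\ep_i,\ep_j)=\delta_{ij}-\frac19$, and put $\ep_S=\sum_{i\in S}\ep_i$. The Gram matrix of $\ep_1-\ep_2,\dots,\ep_5-\ep_6,\ \ep_{\{4,5,6\}}$ is the Cartan matrix of type $\Esix$. The $72$ vectors
\[
\ep_i-\ep_j\ \ (i\ne j),\qquad \pm\ep_S\ \ (|S|=3),\qquad \pm\ep_{[6]}
\]
lie in the lattice that these span and have squared length $2$. So they are the roots of $\cG$. Assigning them the degrees $0$, $\pm1$ and $\pm2$ gives a $5$-grading of $\cG$.

We use the following facts \cite[\S8.3 and \S25.2]{H}. Let $X_\alpha$ be the root vectors in a Chevalley basis. Then $[X_\alpha,X_{-\alpha}]$ is the coroot $H_\alpha$, and $\cG(\Z)$ is spanned by the $X_\alpha$ and the simple coroots. It contains all coroots. Since all roots have the same length,
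\begin{equation}\label{eq:Chev}
[X_\alpha,X_\beta]=\pm X_{\alpha+\beta}\quad\text{whenever $\alpha+\beta$ is a root.}
\end{equation}
We scale the Killing form $\langle\ ,\ \rangle$ so that $\langle H_\alpha,H\rangle=\alpha(H)$ for $H$ in the Cartan subalgebra. Then $[x,y]=\langle x,y\rangle H_\alpha$ for $x\in\C X_\alpha$, $y\in\C X_{-\alpha}$, and in particular $\langle X_\alpha,X_{-\alpha}\rangle=1$.

\begin{proposition}\label{prop:Z}
$\tE(\Z)$ is a Lie ring, and $\cE(\Z)\simeq\cG(\Z)$ as graded Lie rings.
\end{proposition}

\begin{proof}
Take $\K=\C$. We identify the components of $\cG$ and then compute its brackets. Below, $S$ denotes a $3$-element subset of $[6]$ and $S'$ its complement.

\smallskip\emph{Degree $0$.} Identify each $H$ in the Cartan subalgebra with the diagonal matrix with entries $\ep_i(H)$. Then
\[
\textstyle H_{\ep_i-\ep_j}=E_{ii}-E_{jj},\qquad H_{\ep_S}=\sum_{i\in S}E_{ii}-\frac13I,\qquad H_{\ep_{[6]}}=\frac13I .
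\]
The roots of degree $0$ form a system of type $\mathrm A_5$. So the identification extends to $\cG_0=\gl_6(\C)=\End(V^+)$, with $X_{\ep_i-\ep_j}=E_{ij}$ for $|i-j|=1$ \cite[\S14.2]{H}. Taking commutators, \eqref{eq:Chev} gives $E_{ij}=\pm X_{\ep_i-\ep_j}$ for all $i\ne j$. Testing on the pairs $(H_{\ep_S},H)$ and $(E_{ij},E_{ji})$, we find
\begin{equation}\label{eq:form}
\langle A,B\rangle=\tr(AB)+\tfrac13\tr A\tr B\qquad(A,B\in\cG_0).
\end{equation}

\smallskip\emph{Degree $\pm1$.} The highest weight vector $X_{\ep_{\{1,2,3\}}}$ generates an irreducible $\gl_6(\C)$-submodule of $\cG_1$. This submodule is isomorphic to $\Lambda_3(V^+)$ \cite[\S15.2]{FH}, so it has dimension $20$ and equals $\cG_1$. We identify the two modules so that $v^+_{\{1,2,3\}}=X_{\ep_{\{1,2,3\}}}$. If $j\in S$ and $i\notin S$, then $E_{ij}$ replaces $j$ by $i$, up to sign, in both $v_S^+$ and $X_{\ep_S}$. Hence $v_S^+=\pm X_{\ep_S}$ for all $S$. By duality we identify the module $\cG_{-1}$ with $\Lambda_3(V^-)$ so that $\langle x,y\rangle=x\cdot y$. Then $v_S^-=\pm X_{-\ep_S}$.

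\smallskip\emph{Degree $\pm2$.} The bracket $\cG_{\sg1}\times\cG_{\sg1}\to\cG_{\sg2}$ and the exterior product both take values in a line. They are therefore nonzero $\mathfrak{sl}_6(\C)$-invariant bilinear forms on an irreducible module, and are proportional by Schur's lemma. So we can identify $\cG_{\sg2}$ with $\Lambda_6(V^\sg)$ in such a way that $[x,z]=xz$. This respects the action of $\gl_6(\C)$, since both products do. By \eqref{eq:Chev}, $v_{[6]}^\sg=\pm[v_S^\sg,v_{S'}^\sg]=\pm X_{\sg\ep_{[6]}}$.

\smallskip\emph{The remaining brackets.} Let $x\in\cG_1$, $y\in\cG_{-1}$ and $A\in\cG_0$. By invariance and Lemma \ref{lem:E}(ii), $\langle[x,y],A\rangle=(A\circ x)\cdot y=\tr(E(x,y)A)$. Since $\tr E(x,y)=3\,x\cdot y$, comparison with \eqref{eq:form} gives
\[
[x,y]=E(x,y)-\tfrac13(x\cdot y)I .
\]
Now take $S=\{1,2,3\}$. Since $\ep_{S'}-\ep_S$ is not a root and $(\ep_S,\ep_{S'})=-1$,
\[
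\langle v_{[6]}^+,v_{[6]}^-\rangle=\langle v_S^+,[v_{S'}^+,[v_{S'}^-,v_S^-]]\rangle=\langle v_S^+,[H_{\ep_{S'}},v_S^-]\rangle=1 .
\]
So $\langle p,q\rangle=p\cdot q$ and $[p,q]=\frac13(p\cdot q)I$ for $p\in\cG_2$, $q\in\cG_{-2}$. Finally, if $x,z\in\cG_{\sg1}$ and $q\in\cG_{-\sg2}$, then $\langle x,[z,q]\rangle=(xz)\cdot q=x\cdot(z\cdot q)$. Hence $[z,q]=z\cdot q$.

\smallskip\emph{Conclusion.} Define $\pi:\tE\to\cG$ as the identity in nonzero degrees, with $\pi(A+ah)=A+\frac a3I$. The brackets just found are those of \eqref{eq:table} with $h$ replaced by $\frac13I$, so $\pi$ is a homomorphism. The map $(\pi,\lambda):\tE\to\cG\times\C$ is bijective, because $\lambda(A+ah)=\tr\pi(A+ah)+a$. It is thus an isomorphism, where $\C$ is abelian. So $\tE$ and its subring $\tE(\Z)$ satisfy the Lie identities, and $\pi$ maps $\cE$ isomorphically onto $\cG$.

The group $\cE(\Z)$ is spanned by the $v_S^\sg$, the $v_{[6]}^\sg$, the $E_{ij}$ with $i\ne j$, the $E_{ii}-E_{jj}$, and the elements $\sum_{i\in S}E_{ii}-h$. Up to sign, $\pi$ maps these to all the $X_\alpha$ and to the coroots $H_{\ep_i-\ep_j}$ and $H_{\ep_S}$, which include the simple coroots. Hence $\pi(\cE(\Z))=\cG(\Z)$.
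\end{proof}

\begin{theorem}\label{thm:Lie}
Let $\K$ be any unital commutative ring.
\begin{itemize}
\item[(i)] $\tE$ and $\cE$ are $5$-graded Lie algebras. The algebra $\cE$ is a form of $\cG(\K)$, and $\cE\simeq\cG(\K)$ if the modules $V^\sg$ are free.
\item[(ii)] $\cE$ is generated by $\cE_{-1}\oplus\cE_1$. If $\frac13\in\K$, then $Z(\cE)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i): The free case follows from \eqref{eq:free} and Proposition \ref{prop:Z}. In general, choose a faithfully flat $\F$ over which the modules become free. The constructions of $\tE$ and $\cE$ commute with extension to $\F$, and $\tE$ embeds in $\tE_\F$.

(ii): Extending to $\F$, we may assume that $\cE=\cG(\K)$. Each root of even degree is a sum of two roots of odd degree, and the $H_{\ep_S}$ span the coroot lattice. With \eqref{eq:Chev}, this proves the first statement. The centre is graded by the root lattice, and by \eqref{eq:Chev} it contains no nonzero multiple of any $X_\alpha$. If a combination of simple coroots is central, its coefficient vector is killed by the Cartan matrix, whose determinant is $3$.
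\end{proof}

\begin{remark}
This proves \cite[Theorems 7.6.2 and 7.7.10]{AFS}, apart from two statements that we do not need and that follow quickly. First, $\cE$ is a finitely generated module, so its centre commutes with flat extension. Hence $\cE/Z(\cE)$ is a form of the split Lie algebra, and is split in the free case.

Second, $\cE$ is central simple over a field of characteristic $\ne3$. To see this, apply Lemma \ref{lem:graded} to a $\Z$-grading in which the roots have distinct nonzero degrees. As $Z(\cE)=0$, a nonzero graded ideal contains some $X_\alpha$. It then contains $H_\alpha$ and each $X_\beta$ with $(\alpha,\beta)=\pm1$, and so it is $\cE$, the root system being irreducible. An element of the centroid of degree $0$ acts on $X_\alpha$ as a scalar, and therefore equals that scalar.
\end{remark}

\subsection{The Kantor pair $\Lambda_3$}\label{sub:L3}
\emph{Assume again that $\frac16\in\K$.} Let $\Lambda_3=(\Lambda_3(V^-),\Lambda_3(V^+))$, with products
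\[
\{x,y,z\}=E(x,y)\circ z-(x\cdot y)z .
\]

\begin{theorem}\label{thm:L3}
$\Lambda_3$ is a Kantor pair with $\Kan(\Lambda_3)\simeq\cE$ as graded algebras. It is a form of a split Kantor pair of type $\Esix$, and is split if the modules $V^\sg$ are free. Its Jordan obstruction is $(\Lambda_6(V^-),\Lambda_6(V^+))$, with products $2(p\cdot q)r$.
\end{theorem}

\begin{proof}
By \eqref{eq:table} and Lemma \ref{lem:E}(i), $\cE$ envelops $\Lambda_3$. So $\Kan(\Lambda_3)\simeq\cE$ by Theorem \ref{thm:Lie}(ii). In the free case this algebra is $\cG(\K)$ and has zero centre, so $\Lambda_3$ is split. In general we apply this over a faithfully flat $\F$ that makes the modules free. The last statement holds because $I-2h$ acts on $\cE_i$ as multiplication by $i$.
\end{proof}

\section{Reflections of $\FSk(g)$ and $\Lambda_3$}\label{sec:reflect}

\emph{In this section, $e^\sg\in V^\sg$ satisfy $g(e^-,e^+)=1$, and we are in one of two cases:}
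\begin{itemize}
\item[(a)] $k=2$ and $P=\FSk(g)$;
\item[(b)] $k=3$, $g$ is non-singular, each $V^\sg$ is f.g.p.\ of rank $6$, and $P=\Lambda_3$.
\end{itemize}

\subsection{A common description}
In both cases, $P^\sg$ is the quotient of $\Lambda_k(V^\sg)$ by the radical of the pairing $x\cdot y$. This is Lemma \ref{lem:skew} in case (a), and in case (b) the radical is zero, since dual bases exist locally. We denote elements of $P^\sg$ by their representatives. The pairing on $P^-\times P^+$ is nondegenerate, $A\circ$ acts on $P^\sg$ whenever $A$ has an adjoint, and
\begin{equation}\label{eq:product}
\{x,y,z\}=E(x,y)\circ z-(k-2)(x\cdot y)z .
\end{equation}

Let $U^\sg$ be the orthogonal complement of $e^{-\sg}$ in $V^\sg$. Then $V^\sg=\K e^\sg\oplus U^\sg$, and $g$ is nondegenerate on $U^-\times U^+$. Give $e^\sg$ degree $\sg1$ and $U^\sg$ degree $0$. Then $g$ is homogeneous of degree $0$, and hence so are the pairing and the product \eqref{eq:product}. Therefore $P$ has the SP-grading
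\[
P_0^\sg=\text{image of }\Lambda_k(U^\sg),\qquad P_1^\sg=\text{image of }e^\sg\Lambda_{k-1}(U^\sg),
\]
and $P_i^\sg\cdot P_{1-i}^{-\sg}=0$. This is the grading used in \cite{AFS}. In $\Kan(P)$ we have
\begin{equation}\label{eq:abelian}
[P_i^\sg,P_i^\sg]=0\qquad(i=0,1).
\end{equation}
In case (a) this holds because $P$ is Jordan. In case (b) the bracket is the exterior product, and we have $e^\sg e^\sg=0$ and $\Lambda_6(U^\sg)=0$, as $U^\sg$ has rank $5$.

\subsection{Central simplicity}

\begin{proposition}\label{prop:simple}
If $\K$ is a field and $\dim V^-\ge k$, then $P$ is central simple.
\end{proposition}

\begin{proof}
Call $x=v_1\cdots v_k$ \emph{decomposable}. For such $x$, Cramer's rule gives $E(x,y)v_i=(x\cdot y)v_i$. So $E(x,y)\circ x=k(x\cdot y)x$, and
\begin{equation}\label{eq:extremal}
\{x,y,x\}=2(x\cdot y)x\qquad\text{for all }y\in P^{-\sg}.
\end{equation}
Since $\dim V^-\ge k$ and $g$ is nondegenerate, the pairing is nonzero. Hence so is the product.

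Given nonzero $x,z\in P^\sg$, there is a decomposable $y=w_1\cdots w_k$ with $x\cdot y\ne0$ and $z\cdot y\ne0$. Indeed, both expressions are nonzero multilinear forms in the $w_i$. We can fix the $w_i$ one at a time so that both forms stay nonzero, since a vector space is not the union of two proper subspaces.

Now let $Q$ be an ideal with $0\ne x\in Q^\sg$, let $z\in P^\sg$ be nonzero and decomposable, and choose $y$ as above. By \eqref{eq:extremal}, $y\in Q^{-\sg}$, and then $z\in Q^\sg$. So $Q^\sg=P^\sg$ and $Q^{-\sg}\ne0$. Repeating the argument with $-\sg$ gives $Q=P$.

Let $\omega$ be in the centroid, and choose a decomposable $x$ and an element $y$ with $x\cdot y=1$. Then $2\omega(x)=\{x,\omega(y),x\}=2cx$, where $c=x\cdot\omega(y)$. The kernel of $\omega-c$ is a nonzero ideal, so $\omega=c$.
\end{proof}

\subsection{The Jordan obstruction of $\breve P$}
Let $U=(U^-,U^+)$, with products $\{u,v,w\}=g(u,v)w+g(w,v)u$. Put
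\[
U'^\sg=\Lambda_{k-1}(U^{-\sg})\cdot\Lambda_k(U^\sg),\qquad U''^\sg=\{u\in U'^\sg: g(u,U'^{-\sg})=0\},
\]
and let $\mathfrak a=\Lambda_k(U^-)\cdot\Lambda_k(U^+)\subseteq\K$. Here products of modules denote linear spans. For $k=2$ we have $U'^\sg=\zeta(\Lambda_2(U^\sg))U^{-\sg}$, as in \cite[Theorem 6.3.4]{AFS}.

\begin{lemma}\label{lem:U}
$U'$ is an ideal of $U$. If $\mathfrak a=\K$, then $U'=U$ and $U''=0$.
\end{lemma}

\begin{proof}
Since $g(v,b\cdot x)=(vb)\cdot x$, we have $g(U^{-\sg},U'^\sg)=\mathfrak a$. By \eqref{eq:nat}, $U'^\sg$ is stable under $w\otimes v$ for $w\in U^\sg$, $v\in U^{-\sg}$. That is, $g(u,v)w\in U'^\sg$ for $u\in U'^\sg$, and so $\mathfrak aU^\sg\subseteq U'^\sg$. These two facts show that $U'$ is an ideal. If $\mathfrak a=\K$, then $U'=U$, and $U''=0$ by nondegeneracy.
\end{proof}

\begin{proposition}\label{prop:J}
$U''$ is an ideal of $U'$, and $J(\breve P)\simeq(U'/U'')^\op$.
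\end{proposition}

\begin{proof}
If $A\in\End(V^\sg)$ has an adjoint, let $\rho^\sg(A)\in\End(T(P))$ act as $A\circ$ on $P^\sg$ and as $-A^*\circ$ on $P^{-\sg}$. Then $\rho^\sg$ preserves commutators, and $\rho^{-\sg}(A^*)=-\rho^\sg(A)$. For $u\in U^{-\sg}$, put $\delta^\sg(u)=\rho^\sg(e^\sg\otimes u)$.

\smallskip\emph{The image of $\delta^\sg$.} Let $x=e^\sg b$ and $y\in\Lambda_k(U^{-\sg})$, where $b\in\Lambda_{k-1}(U^\sg)$. Since $e^\sg\cdot y=0$, we have $x\cdot y=0$, and only the first term in Cramer's rule survives. Thus $E(x,y)=e^\sg\otimes(b\cdot y)$. By \eqref{eq:T} and \eqref{eq:product}, $[x,y]=\delta^\sg(b\cdot y)$ in $\Kan(P)$. Since $\breve P^\sg=P_0^{-\sg}\oplus P_1^\sg$, it follows from \eqref{eq:abelian} that
\[
J(\breve P)^\sg=[P_1^\sg,P_0^{-\sg}]=\delta^\sg(U'^{-\sg}).
\]

\smallskip\emph{The kernel of $\delta^\sg$.} Let $A=e^\sg\otimes u$. By nondegeneracy, $\delta^\sg(u)=0$ if and only if $(A\circ x)\cdot y=0$ for all $x\in P^\sg$, $y\in P^{-\sg}$. The map $A\circ$ kills $P_1^\sg$ and sends $P_0^\sg$ into $P_1^\sg$. So it suffices to take $x\in\Lambda_k(U^\sg)$ and $y=e^{-\sg}b$ with $b\in\Lambda_{k-1}(U^{-\sg})$. Then
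\[
(A\circ x)\cdot y=x\cdot(A^*\circ y)=x\cdot(ub)=g(u,b\cdot x).
\]
Hence $\delta^\sg(u)=0$ if and only if $g(u,U'^\sg)=0$.

\smallskip\emph{The product.} For $u,w\in U^{-\sg}$ and $v\in U^\sg$, put $A=e^\sg\otimes u$, $B=v\otimes e^{-\sg}$ and $C=e^\sg\otimes w$. Then $AC=CA=0$, so
\[
[[A,B],C]=ABC+CBA=e^\sg\otimes\{u,v,w\}.
\]
As $\delta^{-\sg}(v)=-\rho^\sg(B)$, we get $[[\delta^\sg(u),\delta^{-\sg}(v)],\delta^\sg(w)]=-\delta^\sg(\{u,v,w\})$. The maps $\sg\delta^\sg$ therefore form a homomorphism of $(U')^\op$ onto $J(\breve P)$, with kernel $(U'')^\op$.
\end{proof}

\subsection{The main theorem}
Case (a) of the following is \cite[Theorem 6.3.4]{AFS}, and case (b) is \cite[Theorem 7.9.3]{AFS}.

\begin{theorem}\label{thm:main}
Let $\K$ be a unital commutative ring containing $\frac16$. Let $g:V^-\times V^+\to\K$ be a nondegenerate bilinear form, let $g(e^-,e^+)=1$, and let $P$ be the SP-graded pair of case \textup{(a)} or \textup{(b)}.
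\begin{itemize}
\item[(i)] $\breve P$ is an SP-graded Kantor pair. In case \textup{(b)} it is a form of a split Kantor pair of type $\Esix$, and it is split if the modules $V^\sg$ are free.
\item[(ii)] $J(\breve P)\simeq(U'/U'')^\op$. In case \textup{(b)}, $J(\breve P)\simeq U^\op$.
\item[(iii)] Suppose that $\K$ is a field. In case \textup{(a)}, $\breve P$ is central simple if $\dim V^-\ge2$; and if $\dim V^-\ge3$, then $J(\breve P)\simeq U^\op$ and $\breve P$ is not Jordan. In case \textup{(b)}, $\breve P$ is a central simple split Kantor pair of type $\Esix$, of balanced dimension $20$ and balanced $2$-dimension $5$.
\end{itemize}
\end{theorem}

\begin{proof}
(i): The reflection is an SP-graded Kantor pair by Subsection \ref{sub:Weyl}. The rest follows from Theorem \ref{thm:L3} and Proposition \ref{prop:Weyl}.

(ii): The first statement is Proposition \ref{prop:J}. In case (b), the modules $U^\sg$ are f.g.p.\ of rank $5$ and locally have dual bases. So $\mathfrak a$ lies in no maximal ideal, and Lemma \ref{lem:U} applies.

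(iii): Central simplicity follows from Propositions \ref{prop:simple} and \ref{prop:Weyl}. In case (a) with $\dim V^-\ge3$, we have $\dim U^-\ge2$, so $\mathfrak a=\K$ by nondegeneracy. Then $J(\breve P)\simeq U^\op\ne0$ by (ii) and Lemma \ref{lem:U}. In case (b), $\breve P$ is split by (i). The space $\breve P^\sg=\Lambda_3(U^{-\sg})\oplus e^\sg\Lambda_2(U^\sg)$ has dimension $10+10$, and $J(\breve P)^\sg\simeq U^{-\sg}$ has dimension $5$.
\end{proof}

\end{document}
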